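\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
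\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Explicit modular regulators over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Brunault's formula for the regulator of a product of two Eisenstein symbols from $\Q$ to every totally real field $F$. The integral of the regulator form along a Shokurov cycle is the derivative of order $[F:\Q]$ of the $L$-function of an explicit Hilbert modular form. We also compute the pairing of the regulator form with cusp forms over an arbitrary number field.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $d$, with ring of integers $\OO$, and let $\h$ be the upper half-plane. When $F=\Q$, cup-products of two Eisenstein symbols account for the non-critical $L$-values of modular forms, by work of Beilinson \cite{Bei}, Deninger--Scholl \cite{DS} and Gealy \cite{Gea}. Brunault \cite[Th\'eor\`eme 1.1]{Bru} made this explicit with the method of Rogers and Zudilin \cite{RZ,Zud}. He showed that the regulator of such a cup-product, integrated along the Shokurov cycle $X^k\{0,\infty\}$, is the completed $L$-value at $0$ of a difference of two products of Eisenstein series. Wang \cite{Wan} treated higher Tate twists, and Brunault and Zudilin \cite{BZ} treated the Goncharov regulator on $K_4$. To our knowledge, all formulas of this kind concern the field $\Q$.

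For $d>1$, the $L$-function of a Hilbert cusp form has trivial zeros of order $d$. Nekov\'a\v{r} and Scholl \cite{NS} predict that its leading terms are governed by analogues of the Eisenstein symbols and of their products, in a conjectural \emph{plectic} cohomology theory. The differential forms which should represent the regulators of these classes can be defined unconditionally, by applying the one-variable formulas at each real place. In this article we compute their integrals.

We embed $F$ in $\R^d$ and index the coordinates by the real places $\sigma$, in a fixed order. For $x\in\CC^d$ put $\Nm x=\prod x_\sigma$ and $\ee(x)=\exp(2\pi i\sum x_\sigma)$. For real $x$ put $\sg(x)=\sgn \Nm x$. We use multi-indices: $x^j=\prod x_\sigma^{j_\sigma}$, $j!=\prod j_\sigma!$, and $n\pm j=(n\pm j_\sigma)_\sigma$ for an integer $n$. For row vectors $v,w\in F^2$ and $\tau=x+iy\in\h^d$, set
\[
v(\tau)=v_1\tau+v_2,\qquad p_v=\frac{y}{|v(\tau)|^2}\in\R_{>0}^d\quad(v\neq0),\qquad \langle v,w\rangle=v_1w_2-v_2w_1 .
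\]
We write $v^n=\prod_\sigma(v_{1,\sigma}S_\sigma+v_{2,\sigma}T_\sigma)^{n}$, a polynomial in indeterminates $S_\sigma,T_\sigma$, and similarly when $n$ is a multi-index.

Let $n\geq0$ and $u\in(F/\OO)^2$. Let $U$ be a subgroup of finite index of the totally positive units which fixes $u$. The series
\begin{equation}\label{def E}
\EE^n_u(\tau,s)=\bigl(\pi^{-s}\Gamma(s)\bigr)^d\sideset{}{'}\sum_{v\in(u+\OO^2)/U}v^n\,\Nm(p_v)^s
\end{equation}
continues meromorphically in $s$, and is regular at $s=0$ if $(n,u)\neq(0,0)$. Its value there is harmonic in each variable, and is a $d$-fold primitive of a holomorphic Eisenstein series of weight $n+2$. For $F=\Q$, it gives the realisation of the Eisenstein symbol in Deligne cohomology.

Let $W$ be the bidifferential operator, from pairs of functions on $\h^d$ to $d$-forms, such that
\[
W\Bigl(\prod_\sigma\varphi_\sigma(\tau_\sigma),\prod_\sigma\psi_\sigma(\tau_\sigma)\Bigr)=\bigwedge_\sigma\bigl(\varphi_\sigma\,{*\dd\psi_\sigma}-\psi_\sigma\,{*\dd\varphi_\sigma}\bigr),
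\]
where $*\dd x=\dd y$ and $*\dd y=-\dd x$. For $d=1$ this is the cup-product formula in Deligne cohomology. For instance, $W(\log|f|,\log|g|)=\log|f|\,\dd\arg g-\log|g|\,\dd\arg f$.

Fix integers $k_1,k_2\geq0$, put $k=k_1+k_2$, and let $j$ be a multi-index with $0\leq j_\sigma\leq\min(k_1,k_2)$. The Clebsch--Gordan projection onto $V=\bigotimes_\sigma(\Sym^{k-2j_\sigma}\otimes\det^{j_\sigma})$ is
\[
\pr_j(v^{k_1}\otimes w^{k_2})=\langle v,w\rangle^j\,v^{k_1-j}w^{k_2-j}.
\]
For $u_1,u_2\in(F/\OO)^2$, both fixed by $U$, we define a closed $V$-valued $d$-form
\[
\Eis^{k_1,k_2,j}(u_1,u_2;s)=\pr_jW\bigl(\EE^{k_1}_{u_1}(\cdot,s),\EE^{k_2}_{u_2}(\cdot,s)\bigr).
\]
Its value $\Eis^{k_1,k_2,j}(u_1,u_2)$ at $s=0$ is the \emph{regulator form}. For an integer $m$ with $j_\sigma\leq m\leq k-j_\sigma$ for all $\sigma$, the \emph{Shokurov cycle} $C_m$ is the quotient $i\R_{>0}^d/U$, equipped with the linear form on $V$ which takes the coefficient of $S^{m-j}T^{k-m-j}$. Integrals along $C_m$ are regularised as in Section \ref{sec cycles}.

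We now describe the modular forms that occur. They are defined on all the components of $(\CC\setminus\R)^d$. Put $q^\nu=\ee(\nu\tau)$ and
\[
\varepsilon(x,x')=\prod_\sigma\frac{\sgn x_\sigma+\sgn x'_\sigma}{2}\qquad(x,x'\in\R^d,\ \sgn0=0).
\]
For $\ell\in\Z$ and $a,b\in F/\OO$, let $\ell^\pm=\max(\pm\ell,0)$ and
\begin{equation}\label{def G}
G^{[\ell]}_{a,b}(\tau)=\sideset{}{^*}\sum_{\alpha\in a+\OO,\ \beta\in b+\OO}\varepsilon(\alpha,\beta y)\,(\Nm\alpha)^{\ell^+}(\Nm\beta)^{\ell^-}q^{\alpha\beta}.
\end{equation}
The sum is over the pairs $(\alpha,\beta)\neq(0,0)$ modulo $(\alpha,\beta)\sim(t\alpha,t^{-1}\beta)$, $t\in U$. The star means that the terms with $\alpha\beta=0$ are summed by zeta regularisation (Definition \ref{def star}). This is a Hilbert Eisenstein series of parallel weight $|\ell|+1$ with rational coefficients. For $F=\Q$ and $|\ell|=1$ it may be only quasi-modular. The Rankin--Cohen bracket of multi-order $n$ of two forms $f_1,f_2$ of parallel weights $l_1+1,l_2+1$ is normalised as
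\[
[f_1,f_2]_n=\sum_{h+h'=n}\frac{(-D)^hf_1\cdot D^{h'}f_2}{h!\,(l_1+h)!\,h'!\,(l_2+h')!},\qquad D_\sigma=\frac1{2\pi i}\frac{\partial}{\partial\tau_\sigma}.
\]
For such a bracket $f$ and $\nu\in F^\times$, let $c(\nu)$ be the coefficient of $q^\nu$ on the component where $y$ has the signs of $\nu$. When $\nu^jc(\nu)$ is invariant under $U$, put
\[
L_j(f,s)=\sum_{\nu\in F^\times/U}\frac{\sg(\nu)\,\nu^jc(\nu)}{|\Nm\nu|^{s}},\qquad
\Lambda_j(f,s)=\bigl((2\pi)^{-s}\Gamma(s)\bigr)^dL_j(f,s).
\]

\begin{thm}\label{main thm}
Let $F$ be any totally real field, and let $k_1,k_2,j,m$ be as above. Let $u_1=(a_1,b_1)$ and $u_2=(a_2,b_2)$ be in $(F/\OO)^2$. Put $\mu=\min(k_1,k_2,m,k-m)$ and
\[
f=\bigl[G^{[k_1-m]}_{b_1,-a_2},\,G^{[k_2-m]}_{b_2,a_1}\bigr]_{\mu-j},\qquad
c=(-1)^{d(m-k_1)^+}(k_1-j)!\,(k_2-j)!,
\]
so that $f$ has weight $k+2-2j$. Then, as meromorphic functions of $s$,
\begin{equation}\label{main s}
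\int^*_{C_m}\Eis^{k_1,k_2,j}(u_1,u_2;s)=(4\pi)^d\,c\,\Lambda_j(f,2s).
\end{equation}
Suppose that $u_i\neq0$ if $k_i=0$. Then $L_j(f,s)$ vanishes to order at least $d$ at $s=0$, and
\begin{equation}\label{main formula}
\int^*_{C_m}\Eis^{k_1,k_2,j}(u_1,u_2)=(4\pi)^d\,c\,\frac{L_j^{(d)}(f,0)}{d!}.
\end{equation}
\end{thm}

\begin{remark}
\begin{enumerate}
\item For $m=0$ and $j=0$ the formula is
\begin{equation}\label{simple formula}
\int^*_{C_0}\Eis^{k_1,k_2,0}(u_1,u_2)=(4\pi)^d\Lambda_0\bigl(G^{[k_1]}_{b_1,-a_2}G^{[k_2]}_{b_2,a_1},0\bigr).
\end{equation}
The case $F=\Q$ of \eqref{simple formula} is Brunault's theorem, with the same constant and without his hypothesis that $b_i\neq0$ if $k_i=1$ (Remark \ref{rem Brunault}). His two products come from the two half-planes.
\item The weight of $f$ need not be parallel. When it is not, every cycle $C_m$ leads to a bracket of positive order.
\item There is a similar formula for the compact cycles attached to totally real quadratic extensions $K/F$ (Theorem \ref{thm compact}). The product is then replaced by the diagonal restriction of an Eisenstein series over $K$.
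\end{enumerate}
\end{remark}

The regulator form makes sense over every number field, with hyperbolic $3$-space at the complex places. In Section \ref{sec general} we define it adelically, replacing $u_1,u_2$ by Schwartz--Bruhat functions $\phi_1,\phi_2$. The next result shows that these forms give exactly the leading terms of the $L$-functions of cusp forms.

\begin{thm}\label{thm general}
Let $F$ be any number field, of degree $d$ and with $r$ archimedean places. Let $\Pi$ be a cuspidal automorphic representation of $\GL_2$ over $F$ having cohomology with coefficients in $V^\vee$, and put $L(s)=L(\Pi_f,s-\frac12)$. This function has a zero of order exactly $d$ at $s=0$. Let $\omega\neq0$ be a harmonic $r$-form attached to $\Pi$, with algebraic periods. Then the numbers
\[
\bigl\langle\Eis^{k_1,k_2,j}(\phi_1,\phi_2),\omega\bigr\rangle,
\]
where the $\phi_i$ take algebraic values and $\phi_i(0)=0$ if $k_i=0$, span the line $\overline{\Q}\cdot\pi^rL^{(d)}(0)$.
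\end{thm}

For $F=\Q$ this is the regulator computation of \cite{Bei,DS,Gea}. For $k=0$ it gives $L^{(d)}(E,0)$ for every elliptic curve $E/F$ attached to a cuspidal representation. We stress that for $d>1$ we construct no motivic class. Both theorems are unconditional statements about explicit closed forms, and they do not prove Beilinson's conjecture over $F$.

The proof of Theorem \ref{main thm} does not use the Rogers--Zudilin change of variables. We give the two Eisenstein series the same parameter $s$, so that their product stays closed, and we integrate term by term for $\Re(s)$ large. Each term is a sign times a power of a determinant, and the sign splits into the two signs occurring in \eqref{def G}. Several ingredients come from elsewhere. The form $W$ in one variable is the Green form used by Lewis and Zagier \cite{LZ}. Functions harmonic in each variable appear in Asai's limit formula \cite{Asa}. Khuri-Makdisi and Raji \cite{KR} unfold a product of two holomorphic Eisenstein series as a sum over matrices. Our sign is an intersection number of geodesics, and the link between such numbers and Eisenstein series appears in \cite{BG,Bra,DPV}. Kondo and Yasuda \cite{KY} use Godement--Jacquet integrals to compute regulators over function fields.

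Sections \ref{sec zeta} and \ref{sec EK} collect what we need about zeta functions and Eisenstein series. Section \ref{sec cycles} defines the regularised integrals. Section \ref{sec form} studies the regulator form and compares it with the one in \cite{Bru}. The local integral is evaluated in Section \ref{sec local}, and Theorem \ref{main thm} is proved in Section \ref{sec calcul}. The last two sections treat compact cycles and general number fields.

\section{Partial zeta functions}\label{sec zeta}

Let $A\subset F$ be a coset of a lattice, stable under $U$. For $n\in\Z$, the series
\[
\sideset{}{'}\sum_{\alpha\in A/U}\sg(\alpha)^n\,|\Nm\alpha|^{-z}\qquad(\Re(z)>1)
\]
is a linear combination of partial zeta functions of $F$, each multiplied by a power $t^{-z}$ with $t\in\Q_{>0}$. By Hecke's theorem it extends meromorphically to $\CC$, with at most a simple pole at $z=1$. By the Siegel--Klingen theorem \cite{Sie}, its values at the integers $z\leq0$ are rational.

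\begin{definition}\label{def star}
For $n\geq0$, the regularised sum $\sum^*_{\alpha}\sg(\alpha)(\Nm\alpha)^n$ is the value at $z=0$ of
\[
\sideset{}{'}\sum_{\alpha\in A/U}\sg(\alpha)(\Nm\alpha)^n|\Nm\alpha|^{-z}.
\]
\end{definition}

We have $\varepsilon(\alpha,0)=2^{-d}\sg(\alpha)$ and $\varepsilon(0,\beta y)=2^{-d}\sg(y)\sg(\beta)$. With the convention $0^0=1$, Definition \ref{def star} therefore gives a meaning to the constant term of \eqref{def G}.

\section{Eisenstein--Kronecker series}\label{sec EK}

Let $\mathfrak d$ be the different of $F$ and $\Delta$ its discriminant. For a real matrix $g$ of positive determinant we have, at each place,
\begin{equation}\label{p equiv}
p_v\circ g=\det(g)\,p_{vg}.
\end{equation}
Hence $\EE^n_u(g\tau,s)\cdot g=\EE^n_{ug}(\tau,s)$ for $g\in\GL_2(\OO)$ of totally positive determinant, where $v^n\cdot g=(vg)^n$.

We evaluate a polynomial in $S,T$ at $X\in(\R^2)^d$ by putting $S=X_2$ and $T=-X_1$, so that $v^n$ takes the value $(\Nm\langle v,X\rangle)^n$. We denote by $[\,\cdot\,]_n$ the part of a Taylor series at $X=0$ which is homogeneous of degree $n$ in each $X_\sigma$. The next two lemmas are classical.

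\begin{lem}\label{lem cont}
The series \eqref{def E} converges absolutely for $\Re(s)>1+\frac n2$ and extends meromorphically to $\CC$. Its only possible poles are $s=1+\frac n2$ and, if $(n,u)=(0,0)$, $s=0$. For $\Re(s)<\frac n2$,
\begin{equation}\label{eq FE}
\EE^n_u(\tau,s)(X)=\frac1\Delta\Bigl(\frac{n!\,\Gamma(1-s)}{(2\pi i)^n\pi^{1-s}}\Bigr)^d\sideset{}{'}\sum_{w\in(\mathfrak d^{-1})^{\oplus 2}/U}\ee(\langle u,w\rangle)\bigl[\Nm(p_{w-X})^{1-s}\bigr]_n.
\end{equation}
\end{lem}

\begin{proof}
The series is the integral of $\sum'_{v\in u+\OO^2}v^n\prod_\sigma e^{-\pi t_\sigma/p_{v,\sigma}}$ against $(\Nm t)^s\,\dd^\times t$, over the quotient of $\R_{>0}^d$ by the squares of the elements of $U$. Here $\dd^\times t=\prod\dd t_\sigma/t_\sigma$. Each quadratic form $v\mapsto1/p_{v,\sigma}$ has determinant $1$, so Poisson summation gives
\[
\sum_{v\in u+\OO^2}\ee(\langle v,X\rangle)\prod_\sigma e^{-\pi t_\sigma/p_{v,\sigma}}
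=\frac1{\Delta\,\Nm t}\sum_{w\in(\mathfrak d^{-1})^{\oplus 2}}\ee(\langle u,w\rangle)\prod_\sigma e^{-\pi/(t_\sigma p_{w-X,\sigma})}.
\]
Apply $[\,\cdot\,]_n$ to both sides. The term $v=0$ is present only if $(n,u)=(0,0)$, and is then constant. The term $w=0$ is a multiple of $(\Nm t)^{-1-n/2}$. Splitting the integral at $\Nm t=1$ gives the continuation, the poles and \eqref{eq FE}.
\end{proof}

In each variable, $\EE^n_u(\cdot,s)$ is an eigenfunction of $y^2(\partial_x^2+\partial_y^2)$ with eigenvalue $s(s-1)$. In particular $\EE^n_u(\cdot,0)$ is harmonic in each variable. Since $\partial p_w/\partial\tau=1/(2i\,w(\tau)^2)$, formula \eqref{eq FE} gives
\begin{equation}\label{eq primitive}
\Bigl(\prod_\sigma\frac{\partial}{\partial\tau_\sigma}\Bigr)\EE^n_u(\tau,0)(X)
=\frac1\Delta\Bigl(\frac{(n+1)!}{(2\pi i)^{n+1}}\Bigr)^d(\Nm X(\tau))^n\sideset{}{'}\sum_w\frac{\ee(\langle u,w\rangle)}{(\Nm w(\tau))^{n+2}},
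\end{equation}
with Hecke summation if $n=0$.

\begin{lem}\label{lem growth}
We have
\[
\EE^n_u(\tau,s)=(\Nm y)^sA(s)+(\Nm y)^{1-s}B(x,y,s)+H(\tau,s),
\]
where $A$ is independent of $\tau$, and $B$ is a polynomial in the $x_\sigma,y_\sigma$. Their coefficients are meromorphic in $s$, and regular at $s=0$ if $(n,u)\neq(0,0)$. The function $H$ is entire in $s$. It decreases rapidly, together with its derivatives and locally uniformly in $s$, when $\Nm y\to\infty$ with $x$ and the ratios $y_\sigma/y_{\sigma'}$ bounded.
\end{lem}

\begin{proof}
Write $u=(a,b)$. The terms with $v_1=0$ give $(\Nm y)^sA(s)$. For $v_1\neq0$, apply Poisson summation to $v_2$, and substitute $v_2=v_1(ty-x)$ in the Fourier integral at each place. The term of index $\xi\in\mathfrak d^{-1}$ is
\[
\Delta^{-1/2}\,\ee(\xi b+\xi v_1x)\,(\Nm v_1)^n|\Nm v_1|^{1-2s}(\Nm y)^{1-s}
\]
times the product over the places of
\[
\pi^{-s}\Gamma(s)\int_\R\bigl(S+(ty-x)T\bigr)^n(1+t^2)^{-s}e^{-2\pi i\xi v_1yt}\,\dd t .
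\]
For $\xi\neq0$ these factors are expressed by $K$-Bessel functions of $2\pi|\xi v_1|y$ and their derivatives. They are entire in $s$ and decay exponentially, and these terms give $H$. The terms $\xi=0$ give $B$. Indeed
\[
\Gamma(s)\int_\R t^{2l}(1+t^2)^{-s}\dd t=\Gamma(l+\tfrac12)\Gamma(s-l-\tfrac12),
\]
and the sum over $v_1$ is a zeta function of Section \ref{sec zeta} at $2s-n-1$. Both are regular at $s=0$. The regularity of $A$ then follows from Lemma \ref{lem cont}.
\end{proof}

We also recall why \eqref{def G} is modular, although the proofs do not use this. For $\ell\geq0$, the usual Fourier expansion of Hilbert Eisenstein series (see \cite[\S3]{Shi}) reads
\[
\sideset{}{'}\sum_{(\beta,\xi)\in((b+\OO)\times\mathfrak d^{-1})/U}\frac{\ee(-a\xi)}{\Nm(\beta\tau+\xi)^{\ell+1}}
=\sqrt\Delta\,\Bigl(\frac{(-2\pi i)^{\ell+1}}{\ell!}\Bigr)^dG^{[\ell]}_{a,b}(\tau).
\]
Hecke summation is understood if $\ell\leq1$, and there is an extra non-holomorphic term if $F=\Q$, $\ell=1$ and $a=0$. For negative indices, $G^{[-\ell]}_{a,b}=\sg(y)G^{[\ell]}_{b,a}$.

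\section{Shokurov cycles}\label{sec cycles}

For $t\in U$, the matrix $\diag(t,1)$ acts on $i\R_{>0}^d$ by $y\mapsto ty$. On $V$, it multiplies the coefficient of $S^{m-j}T^{k-m-j}$ by $t^{m-j}t^j=(\Nm t)^m=1$. Thus $C_m$ is a cycle with closed support. By Dirichlet's unit theorem, these coefficients span the invariant linear forms on $V$.

Let $\eta$ be a $V$-valued $d$-form on $\h^d$, equivariant under these matrices. Restricting it to $i\R_{>0}^d$ and taking the above coefficient gives $h(y)\,\dd^\times y$, with $h$ invariant under $U$.

\begin{definition}
Suppose that the integrals of $h(y)(\Nm y)^z\,\dd^\times y$ over the two parts $\Nm y\geq1$ and $\Nm y\leq1$ of $\R_{>0}^d/U$ converge in half-planes, and extend meromorphically to $\CC$. Denote the sum of the two extensions by $\mathcal M(h,z)$. If it is regular at $z=0$, put $\int_{C_m}^*\eta=\mathcal M(h,0)$.
\end{definition}

The map $h\mapsto\mathcal M(h,z)$ is linear. Suppose that the integral over the whole of $\R_{>0}^d/U$ converges absolutely in a vertical strip and extends meromorphically to $\CC$. Then each of the two parts extends as well, and $\mathcal M(h,z)$ is the extension of the whole integral. In particular, our regularisation agrees with that of \cite{Bru}.

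Any two distinct cusps are the images of $0$ and $\infty$ under some $g\in\GL_2(F)$ of totally positive determinant. The set $(u+\OO^2)g$ is a finite union of cosets of $l\OO^2$ for some integer $l$. So, after shrinking $U$, the translate of $\EE^n_u$ by $g$ is a finite combination of series $\EE^n_{u'}$. Theorem \ref{main thm} therefore computes the integrals along the cycles joining any two cusps.

\section{The regulator form}\label{sec form}

For $\Re(s)$ large we have
\begin{equation}\label{Eis series}
\Eis^{k_1,k_2,j}(u_1,u_2;s)=\bigl(\pi^{-s}\Gamma(s)\bigr)^{2d}\sum_{v,w}\langle v,w\rangle^jv^{k_1-j}w^{k_2-j}\bigwedge_\sigma W(p_{v,\sigma}^s,p_{w,\sigma}^s),
\end{equation}
where $v$ and $w$ run over the non-zero elements of $(u_1+\OO^2)/U$ and $(u_2+\OO^2)/U$. Each factor $W(p_{v,\sigma}^s,p_{w,\sigma}^s)$ is closed, since the two functions have the same Laplace eigenvalue. Hence the form is closed for all $s$.

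\begin{pro}\label{pro regular}
The left-hand side of \eqref{main s} is defined outside a discrete set and is meromorphic in $s$. If $(k_i,u_i)\neq(0,0)$ for $i=1,2$, it is regular at $s=0$, and its value there is $\int^*_{C_m}\Eis^{k_1,k_2,j}(u_1,u_2)$.
\end{pro}

\begin{proof}
On the imaginary axis, $*\dd\varphi$ restricts to $\partial_x\varphi\,\dd y$. So the product of the two terms $(\Nm y)^sA(s)$ of Lemma \ref{lem growth} contributes nothing. Take as a fundamental domain for $U$ the cone over a relatively compact subset of $\{\Nm y=1\}$. In this cone, as $\Nm y\to\infty$,
\[
h(y,s)=(\Nm y)^2P_1(y,s)+(\Nm y)^{3-2s}P_2(y,s)+(\text{rapidly decreasing}),
\]
where $P_1,P_2$ are polynomials in $y$. All three terms are meromorphic in $s$, and regular at $s=0$ under the hypothesis. A monomial of total degree $l\geq0$ in $P_1$ or $P_2$ contributes to the integral over $\Nm y\geq1$ a multiple of
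\[
(z+2+l/d)^{-1}\qquad\text{or}\qquad(z+3-2s+l/d)^{-1}.
\]
Both are regular at $(z,s)=(0,0)$. The part $\Nm y\leq1$ reduces to the same situation by $\tau\mapsto-1/\tau$.
\end{proof}

\begin{pro}\label{pro compare}
Let $F=\Q$, $N\geq3$ and $u_1,u_2\in(\Z/N\Z)^2$, with $u_i\neq0$ if $k_i=0$. Let $\Eis^{k_1,k_2}_{\mathcal D}(u_1,u_2)$ be the form of \cite[\S6]{Bru}, which represents the Beilinson regulator of the Deninger--Scholl element. Then
\[
\int^*_{X^k\{0,\infty\}}\Eis^{k_1,k_2}_{\mathcal D}(u_1,u_2)
=(-1)^{k_2}i(2\pi i)^k\frac{(k_1+2)(k_2+2)}{4N^2}\int^*_{C_0}\Eis^{k_1,k_2,0}\Bigl(\frac{u_1}N,\frac{u_2}N\Bigr).
\]
\end{pro}

\begin{proof}
The cycle $X^k\{0,\infty\}$ is parametrised by $\tau=iy$ and $z_l=t_l\tau$ with $t_l\in[0,1]$, and is oriented by $\dd y\wedge\dd t_1\wedge\dots\wedge\dd t_k$. Let $u=(a,b)$. By the formulas of \cite[\S5]{Bru}, the form $\Eis^n_{\mathcal D}(u)$ restricts to $\varphi\,\dd t_1\wedge\dots\wedge\dd t_n$ modulo $\dd y$, where
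\[
\varphi(\tau)=-\frac{n!(n+2)}{2\pi N}\sideset{}{'}\sum_{w\in\Z^2}e^{2\pi i(aw_2-bw_1)/N}\sum_{l=0}^n\frac{y\,\tau^l\bar\tau^{n-l}}{w(\tau)^{l+1}w(\bar\tau)^{n-l+1}}.
\]
The inner sum is $[p_{w-X}]_n$ at $X=(1,0)$. By \eqref{eq FE}, the function $\varphi$ is $-\frac{n+2}{2N}(-2\pi i)^n$ times the coefficient of $T^n$ in $\EE^n_{u/N}(\tau,0)$.

By \eqref{eq primitive}, the holomorphic form $\Eis^n_{\mathrm{hol}}(u)$ of \cite{Bru} restricts to $2\partial\varphi\wedge\dd t_1\wedge\dots\wedge\dd t_n$. Since $\bar\varphi=(-1)^n\varphi$, the projection $\pi_{n+1}$ onto $(2\pi i)^{n+1}\R$ sends $2\partial\varphi$ to $(\partial-\bar\partial)\varphi=i\,{*\dd\varphi}$. By definition,
\[
\Eis^{k_1,k_2}_{\mathcal D}=\Eis^{k_1}_{\mathcal D}\wedge\pi_{k_2+1}\Eis^{k_2}_{\mathrm{hol}}+(-1)^{k_1+1}\pi_{k_1+1}\Eis^{k_1}_{\mathrm{hol}}\wedge\Eis^{k_2}_{\mathcal D}.
\]
This restricts to $(-1)^{k_1}i\,W(\varphi_1,\varphi_2)\wedge\dd t_1\wedge\dots\wedge\dd t_k$, which gives the formula.
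\end{proof}

\section{An angular integral}\label{sec local}

In this section we work at one real place. Let $v,w\in\R^2$ be non-zero, and put
\[
\nu=\langle v,w\rangle,\qquad\iota(v,w)=\tfrac12\bigl(\sgn(v_1v_2)-\sgn(w_1w_2)\bigr).
\]

\begin{pro}\label{pro local}
If $\nu=0$, then $W(p_v^s,p_w^s)=0$. If $\nu\neq0$ and $\Re(s)>0$, then
\[
\bigl(\pi^{-s}\Gamma(s)\bigr)^2\int_0^{i\infty}W(p_v^s,p_w^s)=4\pi\,(2\pi)^{-2s}\Gamma(2s)\,\frac{\iota(v,w)}{|\nu|^{2s}}.
\]
\end{pro}

\begin{proof}
Let $\theta$ be a continuous argument of $v(\tau)/w(\tau)$ on $\h$. It is constant if $\nu=0$. The Cauchy--Riemann equations give
\[
W(p_v^s,p_w^s)=s\,(p_vp_w)^s\,{*\dd}\log(p_w/p_v)=2s\,(p_vp_w)^s\,\dd\theta .
\]
The imaginary part of $v(\tau)\overline{w(\tau)}$ is $\nu y$, so $\sin^2\theta=\nu^2p_vp_w$. For $\nu\neq0$, the form is therefore $2s|\nu|^{-2s}|\sin\theta|^{2s}\dd\theta$.

As $y$ goes from $0$ to $\infty$, the argument of $v(iy)$ starts at a multiple of $\frac\pi2$ and changes by $\frac\pi2\sgn(v_1v_2)$. Thus $\theta$ starts at a multiple of $\frac\pi2$ and changes by $\pi\iota(v,w)$. Hence
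\[
\int_0^{i\infty}W(p_v^s,p_w^s)=\frac{4s\,\iota(v,w)}{|\nu|^{2s}}\int_0^{\pi/2}(\sin\theta)^{2s}\dd\theta
=2\sqrt\pi\,\frac{\Gamma(s+\frac12)}{\Gamma(s)}\,\frac{\iota(v,w)}{|\nu|^{2s}}.
\]
We conclude by the duplication formula.
\end{proof}

On the imaginary axis, the same computation gives
\begin{equation}\label{W axis}
W(p_v^s,p_w^s)=2s\,(p_vp_w)^s\,(v_1v_2p_v-w_1w_2p_w)\,\frac{\dd y}y,\qquad |v_1v_2p_v-w_1w_2p_w|\leq1 .
\end{equation}

The next lemma regroups the four entries into the pairs $(v_2,-w_1)$ and $(w_2,v_1)$. It takes the place of the Rogers--Zudilin exchange. Put $\nu_1=-v_2w_1$ and $\nu_2=v_1w_2$, so that $\nu=\nu_1+\nu_2$. Put also $\ell_i=k_i-m$.

\begin{lem}\label{lem split}
\textup{(1)} If $\nu\neq0$ and at most one of $v_1,v_2,w_1,w_2$ vanishes, then
\[
\iota(v,w)=\sgn(\nu)\,\varepsilon(v_2,-w_1\nu)\,\varepsilon(w_2,v_1\nu).
\]
\textup{(2)} For $0\leq j\leq\mu$, the coefficient of $S^{m-j}T^{k-m-j}$ in $v^{k_1-j}w^{k_2-j}$ is
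\[
(-1)^{\ell_1^-}(k_1-j)!(k_2-j)!\;v_2^{\ell_1^+}(-w_1)^{\ell_1^-}w_2^{\ell_2^+}v_1^{\ell_2^-}
\sum_{h+h'=\mu-j}\frac{(-\nu_1)^h\nu_2^{h'}}{h!\,(|\ell_1|+h)!\,h'!\,(|\ell_2|+h')!}.
\]
\end{lem}

\begin{proof}
(1) Suppose that no entry vanishes. Both sides are zero unless $\nu_1\nu_2>0$. In that case $\sgn\nu=\sgn(v_1w_2)$, and the right-hand side is $\sgn(\nu v_2w_2)=\sgn(v_1v_2)=\iota(v,w)$. If $v_1$ or $v_2$ vanishes, both sides equal $-\frac12\sgn(w_1w_2)$. If $w_1$ or $w_2$ vanishes, both equal $\frac12\sgn(v_1v_2)$.

(2) The coefficient is
\[
(k_1-j)!(k_2-j)!\sum\frac{v_1^\alpha v_2^\beta w_1^\gamma w_2^\delta}{\alpha!\,\beta!\,\gamma!\,\delta!},
\]
summed over the non-negative integers of total $k-2j$ such that $\beta-\gamma=\ell_1$ and $\delta-\alpha=\ell_2$. We have
\[
|\ell_1|+|\ell_2|=\max(|k_1-k_2|,|k-2m|)=k-2\mu.
\]
So the terms are parametrised by $h=\min(\beta,\gamma)$ and $h'=\min(\alpha,\delta)$, subject to $h+h'=\mu-j$.
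\end{proof}

\section{Computation of the regulator}\label{sec calcul}

Fix $s$ with $\kappa=\Re(s)$ sufficiently large. We sort the terms of \eqref{Eis series} by the number of vanishing entries among $v_1,v_2,w_1,w_2$. If two vanish, then $v_1v_2=w_1w_2=0$, and the term restricts to zero on $C_m$ by \eqref{W axis}. The terms with no vanishing entry will give an absolutely convergent sum. Those with one vanishing entry will give the constant terms of the series \eqref{def G}.

Let $R(v,w)$ be the coefficient of $S^{m-j}T^{k-m-j}$ in $\nu^jv^{k_1-j}w^{k_2-j}$, where $\nu=\langle v,w\rangle$. Let $\iota(v,w)$ now denote the product of the local signs. For $\nu\neq0$ put
\[
\Psi(v,w)=\bigl(4\pi(2\pi)^{-2s}\Gamma(2s)\bigr)^d\,\frac{\iota(v,w)R(v,w)}{|\Nm\nu|^{2s}},
\]
and put $\Psi(v,w)=0$ if $\nu=0$. By Proposition \ref{pro local}, this is the integral over $i\R_{>0}^d$ of the term $(v,w)$.

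The group $U^3=U\times U\times U$ acts by
\[
(t_1,t_2,t)\cdot(v_1,v_2,w_1,w_2)=(tt_1v_1,\;t_1v_2,\;tt_2w_1,\;t_2w_2).
\]
The action is free on the pairs with at most one vanishing entry. At each place, $R$ is homogeneous of degree $k_1$ in $v$, of degree $k_2$ in $w$ and of degree $m$ in $(v_1,w_1)$. So $R$ is invariant under $U^3$. The whole integrand is invariant too, provided that $y$ is replaced by $y/t$. Consequently, where there is absolute convergence, summing modulo $U\times U$ and integrating over $\R_{>0}^d/U$ is the same as summing modulo $U^3$ and integrating over $\R_{>0}^d$.

We need two estimates at $\tau=iy$. We have $v_1^2\leq1/(yp_v)$ and $v_2^2\leq y/p_v$ at each place. By \eqref{W axis}, the term $(v,w)$ of the integrand $h(y)$ is therefore
\begin{equation}\label{bound 1}
\ll(\Nm y)^{k/2-m}\,\Nm(p_v)^{\kappa-k_1/2}\,\Nm(p_w)^{\kappa-k_2/2}.
\end{equation}
Next put $\|y\|=\max(\Nm y,1/\Nm y)$. If $v_1v_2\neq0$, then $\Nm(p_v)\ll\|y\|^{-1}$, because the norms of the non-zero elements of a lattice are bounded away from $0$. Moreover $\sum'_{v\bmod U}\Nm(p_v)^2\ll\|y\|^2$, by Lemma \ref{lem growth} with $n=0$ and $s=2$, applied at both ends. Hence
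\begin{equation}\label{bound 2}
\sum_{v\bmod U,\ v_1v_2\neq0}\Nm(p_v)^\lambda\ll\|y\|^{4-\lambda}\qquad(\lambda\geq2).
\end{equation}

\begin{lem}\label{lem generic}
The pairs with no vanishing entry contribute to $\int_{C_m}^*$ the absolutely convergent sum $\sum\Psi(v,w)$, taken over these pairs modulo $U^3$.
\end{lem}

\begin{proof}
By \eqref{bound 1} and \eqref{bound 2}, the sum of the absolute values of these terms is $\ll\|y\|^{k+8-2\kappa}$. This is integrable on $\R_{>0}^d/U$ against $(\Nm y)^z\dd^\times y$ for $z$ near $0$. We may therefore put $z=0$, unfold, and integrate term by term.
\end{proof}

\begin{lem}\label{lem degenerate}
Fix one of the four entries. The pairs in which only this entry vanishes contribute to $\int_{C_m}^*$ the sum $\sum^*\Psi(v,w)$, in which each of the other three entries is taken modulo $U$. The sums over the two entries occurring in $\nu$ converge absolutely. The sum over the third is regularised as in Definition \ref{def star}.
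\end{lem}

\begin{proof}
We treat $v_1=0$. The other cases follow by exchanging $v$ and $w$, or by exchanging the indices $1,2$ and replacing $y$ by $1/y$.

Let $h_1(y)$ be the sum of the terms in question. Here $p_v=y/v_2^2$. By \eqref{bound 1} and \eqref{bound 2}, the sum of their absolute values is
\[
\ll(\Nm y)^{\kappa+k_2/2-m}\,\|y\|^{4+k_2/2-\kappa}.
\]
So the integral of $h_1(y)(\Nm y)^z\dd^\times y$ can be unfolded in the non-empty strip
\[
|\Re(z)+\kappa+k_2/2-m|<\kappa-4-k_2/2.
\]
Substitute $y=|w_2/w_1|\,y'$ in \eqref{W axis} at each place. This shows that inserting $y^z$ multiplies the local integral by $|w_2/w_1|^zJ(z)$, where
\[
J(z)=\frac{\int_0^\infty y^{2s+z}(1+y^2)^{-s-1}\dd y}{\int_0^\infty y^{2s}(1+y^2)^{-s-1}\dd y}
=\frac{\Gamma(s+\frac{1+z}2)\,\Gamma(\frac{1-z}2)}{\Gamma(s+\frac12)\,\Gamma(\frac12)}.
\]
Thus, in the strip,
\[
\int_{\R_{>0}^d/U}h_1(y)(\Nm y)^z\dd^\times y=J(z)^d\sum_{v_2,w_1,w_2\bmod U}\Psi(v,w)\,|\Nm w_2|^z|\Nm w_1|^{-z}.
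\]
If $m>k_2$ then $R=0$ on these pairs. Otherwise, by homogeneity, $R$ is a constant multiple of $(\Nm v_2)^{k_1}(\Nm w_1)^m(\Nm w_2)^{k_2-m}$. The triple sum is then a constant multiple of
\[
\sum_{v_2}\frac{(\Nm v_2)^{k_1}}{|\Nm v_2|^{2s}}\cdot\sum_{w_1}\frac{\sg(w_1)(\Nm w_1)^m}{|\Nm w_1|^{2s+z}}\cdot\sum_{w_2}\sg(w_2)(\Nm w_2)^{k_2-m}|\Nm w_2|^z .
\]
By Section \ref{sec zeta}, this extends meromorphically in $z$ and is regular at $z=0$. At that point the first two series converge, the third is the regularised sum, and $J(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
By the two lemmas and the linearity of $\mathcal M$, the left-hand side of \eqref{main s} equals $\sum^*\Psi(v,w)$ for $\Re(s)$ large. The sum is over the pairs with $\nu\neq0$ and at most one vanishing entry, modulo $U^3$.

We group the terms according to $\nu\in F^\times/U$. The element $(t_1,t_2,t)$ multiplies $\nu$ by $tt_1t_2$. The subgroup $tt_1t_2=1$ acts on the pairs
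\begin{align*}
(\alpha_1,\beta_1)&=(v_2,-w_1)\in(b_1+\OO)\times(-a_2+\OO),\\
(\alpha_2,\beta_2)&=(w_2,v_1)\in(b_2+\OO)\times(a_1+\OO)
\end{align*}
by $(\alpha_i,\beta_i)\mapsto(t_i\alpha_i,t_i^{-1}\beta_i)$, with $t_1,t_2$ arbitrary. This is the equivalence relation of \eqref{def G}. Given that $\nu=\alpha_1\beta_1+\alpha_2\beta_2\neq0$, the condition on the entries says exactly that neither pair is $(0,0)$.

Now take the product over the places of the two formulas of Lemma \ref{lem split}. The operator $D^h$ multiplies $q^{\alpha\beta}$ by $(\alpha\beta)^h$, and $\varepsilon(\alpha,\beta y)=\varepsilon(\alpha,\beta\nu)$ when $y$ has the signs of $\nu$. So, with $c(\nu)$ the coefficient of $f$,
\[
\sideset{}{^*}\sum_{\alpha_1\beta_1+\alpha_2\beta_2=\nu}\iota(v,w)R(v,w)=c\cdot\sg(\nu)\,\nu^jc(\nu).
\]
This proves \eqref{main s} for $\Re(s)$ large. By Proposition \ref{pro regular}, both sides extend meromorphically, and under the hypothesis on the $u_i$ they are regular at $s=0$. Since $\Gamma(s)^d\sim s^{-d}$, the function $L_j(f,s)$ vanishes there to order at least $d$, and $\Lambda_j(f,0)=L_j^{(d)}(f,0)/d!$.
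\end{proof}

\begin{remark}\label{rem Brunault}
Let $F=\Q$, $\ell\geq0$ and $a,b\in\Z/N\Z$. For $\tau\in\h$, the series $G^{(\ell+1)}_{a,b}$ of \cite{Bru} satisfies
\[
G^{[\ell]}_{a/N,b/N}(\pm\tau)=N^{-\ell}G^{(\ell+1)}_{a,\pm b}(\tau/N^2).
\]
Proposition \ref{pro compare} and \eqref{simple formula} thus show that $\int^*_{X^k\{0,\infty\}}\Eis^{k_1,k_2}_{\mathcal D}(u_1,u_2)$ equals
\[
\frac{(k_1+2)(k_2+2)}{2N^{k+2}}(2\pi)^{k+1}i^{k_1-k_2+1}\Lambda\bigl(G^{(k_2+1)}_{b_2,a_1}G^{(k_1+1)}_{b_1,-a_2}-G^{(k_2+1)}_{b_2,-a_1}G^{(k_1+1)}_{b_1,a_2},0\bigr),
\]
where $\Lambda$ is the usual completed $L$-function, which is regular at $0$ here. This is the formula of \cite[Th\'eor\`eme 1.1]{Bru}.
\end{remark}

\section{Compact cycles}\label{sec compact}

Let $K/F$ be a totally real quadratic extension, with conjugation $x\mapsto x'$. Let $\xi\in K\setminus F$ and $\delta=\xi-\xi'$. Extend each $\sigma$ to $K$ in such a way that $\delta_\sigma>0$, and put $g=\left(\begin{smallmatrix}\xi&\xi'\\1&1\end{smallmatrix}\right)$. Consider the cosets of lattices
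\[
A=\{w(\xi'):w\in u_2+\OO^2\},\qquad B=\{v(\xi)/\delta:v\in u_1+\OO^2\}.
\]
Let $E$ be the group of totally positive units $t$ of $K$ which satisfy $tt'=1$ and preserve $A$ and $B$. It has rank $d$, and it acts cocompactly on $g(i\R_{>0}^d)$ through the matrices $g\diag(t,t')g^{-1}\in\SL_2(\OO)$.

Suppose that $k$ is even. Let $C_\xi$ be the compact quotient, equipped with the $E$-invariant linear form which sends $v^{k_1-j}w^{k_2-j}$ to the coefficient of $(ST)^{k/2-j}$ in $(vg)^{k_1-j}(wg)^{k_2-j}$.

Put $\ell=(k_2-k_1)/2$ and $\mu=\min(k_1,k_2)$. Let $G_K$ be the series \eqref{def G} of index $\ell$ for the field $K$, the cosets $A,B$ and the unit group $UE$. Write its variables as $(\tau_\sigma,\tau'_\sigma)$, with derivations $D,D'$. Set
\[
f_\xi(\tau)=\sg(y)\sum_{h+h'=\mu-j}\frac{\bigl((-D')^hD^{h'}G_K\bigr)(\tau,\tau)}{h!\,(|\ell|+h)!\,h'!\,(|\ell|+h')!}.
\]

\begin{thm}\label{thm compact}
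As meromorphic functions of $s$,
\[
\int_{C_\xi}\Eis^{k_1,k_2,j}(u_1,u_2;s)=(-1)^{d\ell^-}(-4\pi)^d\,\delta^{k_1-j}(k_1-j)!\,(k_2-j)!\;\Lambda_j(f_\xi,2s).
\]
Both sides are regular at $s=0$ if $(k_i,u_i)\neq(0,0)$ for $i=1,2$.
\end{thm}

\begin{proof}
The cycle is compact, so \eqref{Eis series} can be unfolded for $\Re(s)$ large. Put $\alpha=w(\xi')$ and $\beta=v(\xi)/\delta$. Then
\[
vg=(\delta\beta,-\delta\beta'),\qquad wg=(\alpha',\alpha),\qquad\nu=\langle v,w\rangle=\alpha\beta+\alpha'\beta'.
\]
No entry of $vg$ or $wg$ vanishes. By \eqref{p equiv} and Proposition \ref{pro local}, a term with $\nu\neq0$ contributes
\[
\bigl(4\pi(2\pi)^{-2s}\Gamma(2s)\bigr)^d\,\iota(vg,wg)\,\nu^j\,Q\,|\Nm\nu|^{-2s},
\]
where $Q$ is the coefficient used to define $C_\xi$.

Let $\Nm_K$ and $\varepsilon_K$ be the analogues of $\Nm$ and $\varepsilon$ for $K$. The sign $\iota(vg,wg)$ is non-zero exactly when $\alpha\beta\nu$ is totally positive, and it then equals $(-1)^d\sgn\Nm_K\alpha$. So it is $(-1)^d\varepsilon_K(\alpha,\beta\nu)$. Lemma \ref{lem split}(2) with $m=k/2$, together with $2\ell^-+\mu=k_1$, gives
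\[
\frac{Q}{(k_1-j)!(k_2-j)!}=(-1)^{d\ell^-}\delta^{k_1-j}(\Nm_K\alpha)^{\ell^+}(\Nm_K\beta)^{\ell^-}\!\!\sum_{h+h'=\mu-j}\frac{(-\alpha'\beta')^h(\alpha\beta)^{h'}}{h!(|\ell|+h)!\,h'!(|\ell|+h')!}.
\]
The pairs $(\alpha,\beta)$ are taken modulo $U\times U\times E$. This group multiplies $\nu$ by arbitrary elements of $U$, and the stabiliser of $\nu$ acts by $(\alpha,\beta)\mapsto(t\alpha,t^{-1}\beta)$ with $t\in UE$. Grouping the terms by $\nu$ gives the formula. The continuation and the regularity follow from Lemma \ref{lem cont}.
\end{proof}

\section{Arbitrary number fields}\label{sec general}

Let now $F$ be any number field, with $r_1$ real places and $r$ archimedean places $\sigma$, and put $d_\sigma=[F_\sigma:\R]$. Let $\XX=\prod_\sigma(F_\sigma\times\R_{>0})$, with the hyperbolic metric on each factor, and put
\[
p_v(x,y)=\frac{y}{|v_1x+v_2|^2+|v_1|^2y^2}
\]
at each place. The group $\GL_2(F)$ acts on $\XX$ by isometries, with $p_v\circ M=|\det M|\,p_{vM}$. We define $v^n$, $V$ and $\pr_j$ as before, with one tensor factor for each embedding $F\to\CC$. Two conjugate embeddings carry the same integer $j_\sigma$.

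Let $\A_f$ be the finite adeles of $F$, and $\mathbf G=\GL_2(\A_f)$. Let $\phi_1,\phi_2$ be locally constant functions of compact support on $\A_f^2$. For a matrix $M$ with rows $v,w$, put $\Phi(M)=\phi_1(v)\phi_2(w)$. Choose an integer $N\geq3$ such that $\Phi$ is bi-invariant under the principal congruence subgroup $\mathbf K\subset\mathbf G$ of level $N$. The group $U=F^\times\cap\mathbf K$ is torsion-free and consists of units of norm $1$. Put $\gamma(s)=\prod_\sigma(d_\sigma\pi)^{-d_\sigma s}\Gamma(d_\sigma s)$ and
\[
\EE^n_\phi(\tau,g,s)=\gamma(s)\,|\det g|^s\sideset{}{'}\sum_{v\in F^2/U}\phi(vg)\,v^n\prod_\sigma p_{v,\sigma}(\tau)^{d_\sigma s}\qquad(\tau\in\XX,\ g\in\mathbf G).
\]
The proof of Lemma \ref{lem cont} applies, and shows that this series is regular at $s=0$ unless $n=0$ and $\phi(0)\neq0$. Away from the poles, the series and its derivatives have moderate growth, locally uniformly in $s$ \cite[\S4]{JS}.

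Define $W$ using the Hodge star of each factor. Let $\Eis^{k_1,k_2,j}(\phi_1,\phi_2;s)$ be the closed $d$-form $\pr_jW(\EE^{k_1}_{\phi_1},\EE^{k_2}_{\phi_2})$; as before, we omit $s$ when $s=0$. Up to sign, it is the Hodge dual of the $r$-form $\rho_\Phi$ obtained by leaving out the stars. Proportional vectors $v,w$ contribute nothing, so for $\Re(s)$ large
\begin{equation}\label{poincare}
\rho_\Phi(\cdot,g)=\gamma(s)^2\sum_{M\in\diag(U,U)\backslash\GL_2(F)}\Phi(Mg)\,|\det Mg|^{2s}\,(P\cdot M)\otimes M^*\rho .
\end{equation}
Here the absolute value is that of $\A_f$, and
\[
P=S^{k_1-j}T^{k_2-j}\in V,\qquad
\rho=\bigwedge_\sigma2d_\sigma s\Bigl(\frac{y_\sigma}{R_\sigma}\Bigr)^{2d_\sigma s}\frac{\dd R_\sigma}{R_\sigma},\qquad R_\sigma^2=|x_\sigma|^2+y_\sigma^2.
\]

Let $\Pi$ be as in Theorem \ref{thm general}. Let $\Omega(\Pi)$ be the space of harmonic $V^\vee$-valued $r$-forms $\omega$ on $\XX\times\mathbf G$ attached to $\Pi$. They satisfy $M^*\omega=M\cdot\omega$ for $M\in\GL_2(F)$. For $\omega$ fixed by $\mathbf K$, we put
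\[
\bigl\langle\Eis^{k_1,k_2,j}(\phi_1,\phi_2;s),\omega\bigr\rangle=\int_{\GL_2(F)\backslash\XX\times\mathbf G/\mathbf K}(\rho_\Phi,\omega)\,\dd\mathrm{vol}.
\]
The bracket $(\cdot,\cdot)$ is the bilinear extension of the metric and of the duality between $V$ and $V^\vee$. Up to sign, this integral is the Poincar\'e pairing. We also put
\[
I(\omega)=\frac1{[\OO^\times:U]}\int_{\{x=0\}/U}\langle P,\omega(\cdot,1)\rangle,\qquad
Z(\Phi,s)=\int_{\mathbf G}\Phi(g)|\det g|^s\,\Pi_f(g)\,\dd g,
\]
where $\GL_2(\widehat\OO)$ has volume $1$. Neither depends on $N$. We use the following known results.

\begin{enumerate}
\item[(a)] We have $\Omega(\Pi)\cong\Pi_f$. Its elements are closed and rapidly decreasing. Those whose class in compactly supported cohomology is defined over $\overline\Q$ form a $\mathbf G$-stable $\overline\Q$-structure \cite{Har,Hid}. These are the forms \emph{with algebraic periods}. The functional $I$ takes algebraic values on them.
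\item[(b)] The function $L(s)\prod_\sigma\Gamma(s-j_\sigma)^{d_\sigma}$ is entire. Up to an exponential factor, $s\mapsto k+2-s$ exchanges it with the corresponding function for $\Pi^\vee\otimes|\det|^{-k}$. The Euler products converge absolutely for $\Re(s)>\frac{k+3}2$ \cite{GJ,JS}.
\item[(c)] The integral $Z(\Phi,s)$ converges for $\Re(s)$ large, and $Z(\Phi,s)/L(s)$ is a finite sum $\sum_{t\in\Q_{>0}}A_tt^{-s}$ with operator coefficients. Its value $Z^0(\Phi)$ at $s=0$ is non-zero for some $\Phi$ \cite[Theorem 3.3]{GJ}.
\item[(d)] Let $\chi$ be a Hecke character of finite order, equal to $\sgn^{k_1}$ at the real places. The average over $t\in\overline{F^\times}\backslash\A_f^\times$ of $\chi(t)|t|^{k_1}I(\Pi_f(\diag(t,1))\omega)$ is Hecke's integral $I_\chi(\omega)$ for $L(\Pi_f\otimes\chi,k_1+\frac12)$. Its archimedean factor is non-zero \cite{Hid}, so $I_\chi\neq0$ whenever this $L$-value is non-zero. This happens for infinitely many such $\chi$ \cite{Roh}.
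\end{enumerate}

\begin{pro}\label{pro general}
Put $c_N=[\GL_2(\widehat\OO):\mathbf K]\,[\OO^\times:U]$. As meromorphic functions of $s$,
\[
\bigl\langle\Eis^{k_1,k_2,j}(\phi_1,\phi_2;s),\omega\bigr\rangle
=c_N\,2^{r_1}(2\pi)^r\bigl((2\pi)^{-2s}\Gamma(2s)\bigr)^d\,I\bigl(Z(\Phi,2s)\omega\bigr).
\]
\end{pro}

\begin{proof}
It suffices to treat $\Re(s)$ large. The sum of the norms of the terms of \eqref{poincare} is bounded by a product of two convergent Eisenstein series. These have moderate growth and $\omega$ decreases rapidly, so we may unfold. The scalars in $U$ act trivially on $\XX\times\mathbf G/\mathbf K$. The left-hand side is therefore
\[
[\GL_2(\widehat\OO):\mathbf K]\;\gamma(s)^2\int_{\diag(U,1)\backslash\XX}(\rho,\alpha)\,\dd\mathrm{vol},\qquad
\alpha=\bigl\langle P,(Z(\Phi,2s)\omega)(\cdot,1)\bigr\rangle .
\]
The scalar form $\alpha$ is closed and invariant under $\diag(U,1)$.

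The compact group $\prod_\sigma\{z\in F_\sigma:|z|=1\}$ acts on $\XX$ by $(x,y)\mapsto(zx,y)$. It commutes with $\diag(U,1)$, preserves $\rho$ and the metric, and fixes $\{x=0\}$ pointwise. So we may replace $\alpha$ by its average under this group. Then $\alpha$ is invariant under the dilations by $(|t_\sigma|)_\sigma$, $t\in U$.

In polar coordinates, $\XX$ is the product of $\R_{>0}^r$, with coordinates $R_\sigma$, and of the open unit hemispheres. For a point $\theta$ of the product of hemispheres, consider the integral of $\alpha$ over $(\R_{>0}^r/U)\times\{\theta\}$. The two ends of this cycle tend to the cusps $0$ and $\infty$, where $\alpha$ decreases rapidly, locally uniformly in $\theta$. By Stokes' formula the integral is independent of $\theta$. So it equals its value at $x=0$, which is $[\OO^\times:U]\,I(Z(\Phi,2s)\omega)$.

It remains to integrate over the hemispheres. At the place $\sigma$ put $\eta=y/R$. The form $\dd R/R$ has squared norm $\eta^2$. The volume element is $\eta^{-1-d_\sigma}\frac{\dd R}R\dd\theta$, where $\dd\theta$ is the Euclidean measure on the hemisphere. The factor at $\sigma$ is thus
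\[
2d_\sigma s\int\eta^{2d_\sigma s+1-d_\sigma}\dd\theta=
\begin{cases}
2\sqrt\pi\,\Gamma(s+\frac12)/\Gamma(s)&\text{if }d_\sigma=1,\\
8\pi s\int_0^1\eta^{4s-1}\dd\eta=2\pi&\text{if }d_\sigma=2.
\end{cases}
\]
After multiplication by the corresponding factor of $\gamma(s)^2$, we get $4\pi(2\pi)^{-2s}\Gamma(2s)$ at a real place and $2\pi((2\pi)^{-2s}\Gamma(2s))^2$ at a complex place.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
Since $k+2>\frac{k+3}2$, the completed $L$-function in (b) is finite and non-zero at $s=0$. Its gamma factor has a pole of order $d$ there, so $L(s)$ has a zero of order $d$. Letting $s$ tend to $0$ in Proposition \ref{pro general}, we obtain
\[
\bigl\langle\Eis^{k_1,k_2,j}(\phi_1,\phi_2),\omega\bigr\rangle=c_N\,2^{r_1}(2\pi)^r\,\frac{L^{(d)}(0)}{d!}\,I\bigl(Z^0(\Phi)\omega\bigr).
\]
By (a), the Dirichlet series $L(s)$ and $Z(\Phi,s)$ have coefficients defined over $\overline\Q$. So does their quotient, which is a finite sum by (c). Hence $I(Z^0(\Phi)\omega)$ is algebraic.

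Suppose that this number vanishes for all the pairs $\phi_1,\phi_2$ allowed in the theorem. By linearity it then vanishes for all complex-valued pairs with $\phi_1(0)=\phi_2(0)=0$.

Translating $\Phi$ on the left or on the right by $g\in\mathbf G$ composes $Z^0(\Phi)$ with $\Pi_f(g)$ on the same side. By (c) and the irreducibility of $\Pi_f$, the vectors $Z^0(\Phi)\omega$, for unrestricted $\Phi$, therefore span $\Omega(\Pi)$.

Let $t_1,t_2\in\A_f^\times$. For any $\phi_i$, the function $\phi_i(v)-\phi_i(t_i^{-1}v)$ vanishes at $0$. Applying our assumption to these differences, we get
\[
I\circ\bigl(1-\Pi_f(\diag(t_1,1))\bigr)\bigl(1-\Pi_f(\diag(1,t_2))\bigr)=0\quad\text{on }\Omega(\Pi).
\]
The same then holds for each $I_\chi$. But $I_\chi$ is an eigenvector for $\diag(t,1)$ and for $\diag(1,t)$, with characters $\chi^{-1}|\cdot|^{-k_1}$ and $\psi\chi|\cdot|^{k_1}$, where $\psi$ is the central character of $\Pi_f$. Both characters are non-trivial except for at most two $\chi$. Hence $I_\chi=0$ for all other $\chi$, which contradicts (d).
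\end{proof}

\end{document}
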